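\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\title[Normality in additive functions by counting]{A counting proof of Vandehey's theorem on the digits of additive functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Normal numbers, additive function, Hardy--Ramanujan inequality}
\subjclass[2020]{Primary: 11K16}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\begin{abstract}
Let $f$ be an additive function that is close to a positive constant on the primes, and write down in turn the last $\lceil y \log\log\log n/\log b\rceil$ base $b$ digits of each $\lfloor f(n)\rfloor$. Vandehey used the Selberg--Delange method to show that the resulting number is normal for $0<y\le 1/2$ and is not normal for $y>1/2$. We prove both statements, under a weaker hypothesis on $f$, by a short counting argument. The only facts about the distribution of primes that it uses are the estimates of Chebyshev and Mertens.
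\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Fix an integer base $b\ge 2$. A real number is called normal if, for every $k\ge 1$, each string of $k$ digits appears in its expansion with limiting frequency $b^{-k}$.

The classical examples are built by concatenation. Champernowne \cite{champernowne} strung together the positive integers, Copeland and Erd\H{o}s \cite{CE} the primes, and Davenport and Erd\H{o}s \cite{DE} the values of a polynomial. Two methods come out of these papers. Davenport and Erd\H{o}s detect digits with exponential sums. Copeland and Erd\H{o}s observe that few long strings have atypical digit frequencies, so that one need only show that no small set of strings is used too often. Pollack and Vandehey \cite{PV} applied this second method to arithmetic functions such as Euler's function, under a growth condition that rules out functions as small as the number of prime factors.

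Our subject is a theorem of Vandehey \cite{vandehey} on additive functions, those with $f(mn)=f(m)+f(n)$ whenever $\gcd(m,n)=1$. The basic examples are $\Omega(n)$ and $\omega(n)$, which count the prime factors of $n$ with and without multiplicity. We keep his notation. For $z\ge 0$, the string $T_b(z,m)$ is the residue of $\lfloor z\rfloor$ modulo $b^m$, written with exactly $m$ digits, leading zeros included. For $y>0$, put
\[
K_y(x)=\left\lceil y\,\frac{\log\log\log x}{\log b}\right\rceil \quad (x>e^e), \qquad K_y(x)=1 \quad (x\le e^e).
\]
Concatenating the strings $f_y(n)=T_b(f(n),K_y(n))$ gives the number
\[
\theta_{f,y}=0.(f_y(1))(f_y(2))(f_y(3))\dots.
\]

\begin{thm}[Vandehey]\label{thm:omega}
Let $y>0$. Each of $\theta_{\Omega,y}$ and $\theta_{\omega,y}$ is normal exactly when $y\le 1/2$.
\end{thm}

More generally, Vandehey calls a non-negative additive function $f$ \emph{almost constant on primes} if there are $c>0$ and $0<\delta<1/2$ such that, for every small $\epsilon>0$,
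\begin{equation}\label{eq:almost}
\exp\Bigg(\sum_{p\le x}\frac{1}{p^{1-\delta}}\min\left\{2,\frac{|f(p)-c|}{(\log\log x)^{\epsilon/4}}\right\}\Bigg)=o(\log x), \qquad x\to\infty.
\end{equation}
We will see in Section \ref{section:values} that this implies
\begin{equation}\label{eq:series}
\sum_p\frac{\min\{1,|f(p)-c|\}}{p}<\infty,
\end{equation}
which is all that we use. The converse fails, as $f(p)=1+1/\log p$ shows.

\begin{thm}\label{thm:main}
Let $f$ be a non-negative additive function that is almost constant on primes, or that merely satisfies \eqref{eq:series} for some $c>0$. Then $\theta_{f,y}$ is normal for $0<y\le 1/2$ and is not normal for $y>1/2$.
\end{thm}

This contains Theorem \ref{thm:omega} and the main theorem of \cite{vandehey}.\footnote{For $y>1/2$, that theorem also assumes that $f$ is ``weakly additive.'' We never use this condition, but omitting it gains no generality: by dominated convergence, every non-negative additive function satisfies it.}

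The proof in \cite{vandehey}, which is the only earlier one we know of, follows Davenport and Erd\H{o}s. It evaluates exponential sums by the Selberg--Delange method, which rests on contour integration and a zero-free region for $\zeta(s)$. It then recovers the digits from Fourier approximations, in two separate ranges of digit positions.

We follow Copeland and Erd\H{o}s instead, and need no asymptotic formula for the distribution of $f$. A single upper bound, proved below in a few lines, shows that for most $n\le x$ the value $f(n)$ lies in an interval of length about $\sqrt{\log\log x}$, and that no integer in this interval receives more than a constant times its share of these values. When $y\le 1/2$, it follows that no string of final digits is overused, and this gives normality. When $y>1/2$, we choose $x$ so that the interval begins at a power of $b$, and this gives too many zeros.

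The closest related result known to us is due to De Koninck and K\'atai \cite{DKK1} (see the summary in \cite{DKK2}), who showed that concatenating the numbers $|\omega(n)-\lfloor\log\log n\rfloor|$ gives a normal number. For other equidistribution results drawn from the local distribution of $\omega(n)$, there used in asymptotic form, see Bergelson, Reilly, and Richter \cite{BRR}.

\section{Bounds on the distribution of values}\label{section:values}

Throughout, $x$ is a large real number and $L=\log\log x$. The letter $p$ denotes a prime and $q>1$ a prime power, and $q\,\|\,n$ means that $q\mid n$ and $\gcd(q,n/q)=1$. We use the estimates of Chebyshev and Mertens in the form
\[
\sum_{q\le t}\log q\ll t \quad (t\ge 1), \qquad\qquad \lambda:=\sum_{q\le x}\frac1q=L+O(1).
\]
(For sums over primes these are \cite[Theorems 414 and 427]{HW}. The higher powers add $O(\sqrt t\log^2 t)$ and $O(1)$, respectively.)

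The upper bound we need is a form of the Hardy--Ramanujan inequality \cite{HR}. Its proof, by Wirsing's device of weighting $n$ by $\log n$, is also known; compare Ford \cite[\S4]{ford}.

\begin{lem}\label{lem:poisson}
Let $P_j$ be the number of integers $n\in(\sqrt x,x]$ with $\omega(n)=j+1$. Then $P_j\ll xe^{-\lambda}\lambda^j/j!$, uniformly for $j\ge 0$.
\end{lem}

\begin{proof}
Sum the inequality $\frac12\log x\le\log n=\sum_{q\| n}\log q$ over these $n$, and write $n=mq$. This gives
\[
\frac{P_j\log x}{2}\le\sum_{\substack{m\le x\\ \omega(m)=j}}\ \sum_{q\le x/m}\log q\ll x\sum_{\substack{m\le x\\ \omega(m)=j}}\frac1m\le x\,\frac{\lambda^j}{j!}.
\]
The last step holds because each $m$ is a product of $j$ distinct prime powers, so that $1/m$ appears at least $j!$ times when $\lambda^j$ is multiplied out. Finally, $e^\lambda\ll\log x$.
\end{proof}

The Poisson distribution $e^{-\lambda}\lambda^j/j!$ has mean and variance $\lambda$. Its largest term occurs at $j=\lfloor\lambda\rfloor$ and is $O(1/\sqrt\lambda)$ by Stirling's formula. Hence
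\begin{equation}\label{eq:poisson}
\sum_{j\ge0}(j-\lambda)^2P_j\ll xL \qquad\text{and}\qquad \max_j P_j\ll\frac{x}{\sqrt L}.
\end{equation}
We now carry these two bounds over from $\omega$ to $f$.

\begin{prop}\label{prop:main}
Let $f$ be as in Theorem \ref{thm:main}, with constant $c$, and let $\eta>0$. There is a constant $C>0$ such that, for every large $x$, all but at most $\eta x$ of the positive integers $n\le x$ lie in a set $S\subseteq[1,x]$ of integers with the following properties.
\begin{enumerate}
\item[(i)] Every $n\in S$ satisfies $|f(n)-cL|\le C\sqrt L$.
\item[(ii)] Each integer equals $\lfloor f(n)\rfloor$ for at most $Cx/\sqrt L$ elements $n\in S$.
\end{enumerate}
\end{prop}

\begin{proof}
We first check that \eqref{eq:almost} implies \eqref{eq:series}. Fix one admissible $\epsilon\le4$. For large $x$, the sum in \eqref{eq:almost} is at most $L$, and the minimum in it is at least $L^{-1}\min\{1,|f(p)-c|\}$. So the primes in $(x/2,x]$ contribute at most $L^2(x/2)^{-\delta}$ to \eqref{eq:series}, and this bound is summable as $x$ runs over the powers of $2$.

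Now let $g=f-c\omega$. For a constant $R\ge1$ to be chosen, let $S$ be the set of integers $n\in(\sqrt x,x]$ with
\[
|\omega(n)-1-\lambda|\le R\sqrt L \qquad\text{and}\qquad |g(n)|\le R.
\]
By \eqref{eq:poisson}, the first condition excludes $O(x/R^2)$ integers. If $n$ fails the second, then $\sum_{q\|n}\min\{1,|g(q)|/R\}\ge1$, since $g$ is additive. Each $q$ divides at most $x/q$ integers up to $x$, so the number of such $n$ is at most
\[
x\sum_q\frac{\min\{1,|g(q)|/R\}}{q}.
\]
This series converges when $R=1$: for the primes this is \eqref{eq:series}, and the higher prime powers have a finite reciprocal sum. By dominated convergence, the series tends to $0$ as $R\to\infty$. We may therefore fix $R$ so that, for all large $x$, the set $S$ omits at most $\eta x$ integers up to $x$.

For $n\in S$ we have $f(n)=c\omega(n)+g(n)=cL+O_{c,R}(\sqrt L)$, which is (i). If $n\in S$ and $\lfloor f(n)\rfloor=v$, then $v-R\le c\omega(n)\le v+1+R$. This leaves $O_{c,R}(1)$ possible values of $\omega(n)$, and by \eqref{eq:poisson} each is taken $O(x/\sqrt L)$ times on $S$. This is (ii).
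\end{proof}

The rest of the argument uses only the conclusion of this proposition. Additivity and primes play no further part.

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

Fix a string $w$ of $k$ digits, and let $\nu(s)$ be the number of occurrences of $w$ in a string $s$, overlaps allowed. Write $K=K_y(x)$. Implied constants may now depend on $f$, $b$, $y$, and $k$.

Let $N(x)$ count the occurrences of $w$ in the concatenation of the blocks $f_y(n)$ with $n\le x$. For large $x$ and $\sqrt x<n\le x$, we have $K_y(n)\in\{K-1,K\}$, so $f_y(n)$ is $T_b(f(n),K)$ with at most its first digit removed. The $n\le\sqrt x$ account for $O(K\sqrt x)$ digits, and $O(x)$ occurrences of $w$ cross a boundary between blocks. Thus the concatenation has length $xK+O(x)$, and
\begin{equation}\label{eq:N}
N(x)=\sum_{n\le x}\nu\big(T_b(f(n),K)\big)+O(x).
\end{equation}
Stopping partway through the next block changes the length and the count by $O(K)$. Since $K\to\infty$, the number $\theta_{f,y}$ is normal if and only if $N(x)/(xK)\to b^{-k}$ for every $w$.

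\medskip
\noindent\emph{The case $0<y\le 1/2$.}
If $s$ is a uniformly random string of $K$ digits, then $\nu(s)$ is a sum of $K-k+1$ indicators of mean $b^{-k}$, any two of which are independent when their positions differ by at least $k$. So $\nu(s)$ has mean $b^{-k}K+O(1)$ and variance at most $2kK$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:random}
\frac1{b^K}\sum_s\big|\nu(s)-b^{-k}K\big|\ll\sqrt K.
\end{equation}

Fix $\eta>0$ and take $S$ from Proposition \ref{prop:main}. The equation $T_b(f(n),K)=s$ determines $\lfloor f(n)\rfloor$ modulo $b^K$, and $b^K\le bL^y\le b\sqrt L$. For $n\in S$, property (i) therefore leaves $O_\eta(\sqrt L/b^K)$ possible values of $\lfloor f(n)\rfloor$. By (ii), each string $s$ arises from $O_\eta(x/b^K)$ elements of $S$. We apply \eqref{eq:random} to the terms of \eqref{eq:N} with $n\in S$, and the trivial bound $|\nu(s)-b^{-k}K|\le K$ to the others, and obtain
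\[
\big|N(x)-b^{-k}xK\big|\le O_\eta\big(x\sqrt K\big)+\eta xK.
\]
As $\eta$ was arbitrary, $N(x)/(xK)\to b^{-k}$. Hence $\theta_{f,y}$ is normal.

\medskip
\noindent\emph{The case $y>1/2$.}
Let $w$ consist of $k$ zeros, where $k$ is so large that
\[
b^{-k}<\frac12\left(1-\frac1{2y}\right).
\]
Apply Proposition \ref{prop:main} with $\eta=1/3$, so that $S$ has at least $x/2$ elements. For each large integer $j$, choose $x$ by continuity so that $cL-C\sqrt L=b^j$. Then (i) shows that every $n\in S$ has
\[
\lfloor f(n)\rfloor=b^j+r \qquad\text{with } 0\le r\le 2C\sqrt L.
\]
Let $h$ be the least integer with $b^h>2C\sqrt L$. Then $h=K/(2y)+O(1)$, and $h\le j$ because $b^j\sim cL$. The remainder $r$ affects only the last $h$ digits, so at most one of the first $K-h$ digits of $T_b(f(n),K)$ is non-zero. These digits contain at least $K-h-2k$ occurrences of $w$. By \eqref{eq:N}, as $x\to\infty$ through the chosen values,
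\[
\frac{N(x)}{xK}\ge\frac12\left(1-\frac1{2y}\right)+o(1).
\]
By the choice of $k$, this ratio does not tend to $b^{-k}$. Hence $\theta_{f,y}$ is not normal. \qed

\section{Acknowledgements}

The theorem is Vandehey's. The reduction to $N(x)$ also comes from \cite{vandehey}, as does the idea of disproving normality by choosing $x$ so as to prescribe the leading digits. The comparison with a random string is the method of \cite{CE} and \cite{PV}, Lemma \ref{lem:poisson} and its proof are credited above, and the truncation used to bound $g$ is a standard one, familiar from the Erd\H{o}s--Wintner theorem \cite{EW}. What this note adds is the observation that these elementary tools suffice for the whole theorem.

\end{document}
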